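\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\hev}{\widehat{\mathrm{ev}}}
\newcommand{\hco}{\widehat{\mathrm{co}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{A uniform trigonometric $R$-matrix for all affine Cartan types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Westbury and Zinn-Justin found a two parameter trigonometric $R$-matrix on $L\oplus I$ for the exceptional series, and verified the Yang--Baxter equation by computer. We give a three parameter $R$-matrix on $L\oplus I$, where $L$ is an object with a trivalent vertex in any braided category, and prove the Yang--Baxter equation by hand from a single skein relation. (One value of the twist needs a second relation.) The skein relation is also necessary. The formula gives the $R$-matrix on $L\oplus I$ for the quantum affine algebra of every type, twisted or untwisted. In the untwisted types its parameters are those of Vogel.
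\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper shows that one relation between diagrams with four boundary points produces a solution of the Yang--Baxter equation, and that every affine Cartan type supplies an instance of this relation.

\subsection{The Yang--Baxter equation}
A trigonometric $R$-matrix on $V$ is a rational function $\check R(z)$ with values in $\End(V\ot V)$ such that
\begin{equation}\label{eq:YBE}
\check R_1(z)\check R_2(zw)\check R_1(w)=\check R_2(w)\check R_1(zw)\check R_2(z),
\end{equation}
where $F_1=F\ot1$ and $F_2=1\ot F$.

Take an affine Cartan type, let $\fg$ be the simple Lie algebra obtained by deleting the node $0$, and let $-\theta$ be the restriction of $\alpha_0$. Let $L$ be the irreducible $U_q(\fg)$-module of highest weight $\theta$ and $I$ the trivial module. In the untwisted types $L$ is the adjoint module. In every type the quantum affine algebra acts on $V=L\oplus I$, see \cite{BFKL}, so there is an $R$-matrix on $V$. The multiplicities in $V\ot V$ make it hard to compute.

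The rational limits for the untwisted types were found by Chari and Pressley \cite{CP}, and Westbury \cite{W03} wrote them in terms of Vogel's parameters. The trigonometric $R$-matrices have been computed one family at a time: for example $D_{n+1}^{(2)}$ by Grimm \cite{Gr}, the orthogonal and symplectic types by Parashar and Westbury \cite{PW}, and $E_8^{(1)}$ by Zinn-Justin \cite{ZJ}. Dahiya and Mukhin \cite{DM1,DM2,DM3} have treated $E_8^{(1)}$, $G_2^{(1)}$, the first fundamental modules of the twisted types, and the three exceptional superalgebras. They observe in \cite{DM1} that the answers resemble each other.

The closest earlier work is that of Westbury and Zinn-Justin \cite{WZJ}. They give one formula, with two parameters, for the exceptional series. They prove \eqref{eq:YBE} by computer in an algebra of dimension $287$, whose construction requires a relation with five boundary points.

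\subsection{Skein relations}
Let $L$ be a self-dual object with a trivalent vertex in a braided category. Write $S$ for the crossing, $U$ for the cup-cap, and $K$, $H$ for the two planar trees with four leaves. Our hypothesis is
\begin{equation}\label{eq:skein}
S-S^{-1}=H-K+\epsilon\,(1-U),\qquad \epsilon\ne0.
\end{equation}
Relations of this shape appear in \cite{WZJ}, and related work on two string relations is in \cite{W15,MST}. If the vertex is zero, \eqref{eq:skein} is the Birman--Wenzl--Murakami relation, and we are in the setting of \cite{Gr}.

The relation determines three scalars $a,b,c$, up to order. Put $t=abc$, $\lambda=(a-1)(b-1)(c-1)=\epsilon(1+t)$ and $\chi=1+\epsilon-a-b-c$. With the operators $\bS,\bH,\bU$ on $V\ot V$ defined in \S\ref{sec:dilute}, our $R$-matrix is
\begin{multline}\label{eq:intro}
\check R(z)=\frac{z(1-z)}{(1-az)(1-bz)(1-cz)}\\
\times\left(z^{-1}\bS+(\bH+\chi)\bS+tz\,\bS^{-1}+\frac{\lambda z}{1-z}-\frac{\lambda tz}{1-tz}\,\bU\right).
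\end{multline}
Theorem~\ref{thm:main} says that it satisfies the Yang--Baxter equation, unitarity and crossing symmetry. No semisimplicity or finite dimensionality is assumed. For $t\neq1$ the only four point relation assumed is \eqref{eq:skein}. Theorem~\ref{thm:converse} says that \eqref{eq:skein} is also necessary for a solution with the same first order term to exist.

\subsection{The Vogel plane}
Vogel \cite{Vo} attached to each simple Lie algebra a triple $(\alpha,\beta,\gamma)$. The exceptional series lies on the line $\gamma=2(\alpha+\beta)$. Theorem~\ref{thm:affine} says that \eqref{eq:intro} is the $R$-matrix on $V$ for every affine Cartan type. In the untwisted types $(a,b,c)=(q^\alpha,q^\beta,q^\gamma)$, and in the twisted types the parameters also involve roots of unity. Setting $c=a^2b^2$ recovers the formula of \cite{WZJ}.

Two things are not claimed. We do not show that a category satisfying \eqref{eq:skein} exists for generic $a,b,c$. Also, our proof uses more than three strings, so it does not reprove \eqref{eq:YBE} inside the truncated algebra of \cite{WZJ}, which is not known to embed in a braided category.

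\subsection{Plan of the paper}
In \S\ref{sec:two} we derive the consequences of \eqref{eq:skein} on two strings.

In \S\ref{sec:dilute} we make $V$ a unital algebra and read \eqref{eq:skein} as a formula for its failure to be associative.

In \S\ref{sec:YB} we state and prove the main theorem and its converse.

In \S\ref{sec:spec} we verify the hypothesis on the Vogel plane and in the twisted types, and identify $\check R$ with the intertwiner of the quantum affine algebra.

\section{Two string relations}\label{sec:two}
Throughout, $k$ is an algebraically closed field. We work in a $k$-linear braided monoidal category with finite direct sums, unit object $I$ and braiding $\sigma$. Maps compose from right to left, and associativity constraints are suppressed.

\subsection{Trivalent objects}
Let $L\neq0$ be an object with maps $\ev\colon L\ot L\to I$ and $\co\colon I\to L\ot L$ satisfying the zig-zag relations. Let $\mu\colon L\ot L\to L$ satisfy $\ev(\mu\ot1)=\ev(1\ot\mu)$. We allow $\mu=0$. Put
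\begin{gather*}
\nu=(\mu\ot1)(1\ot\co)=(1\ot\mu)(\co\ot1),\qquad S=\sigma_{L,L},\\
U=\co\,\ev,\qquad K=\nu\mu,\qquad H=(\mu\ot1)(1\ot\nu)=(1\ot\mu)(\nu\ot1).
\end{gather*}

\begin{defn}
We call $L$ a \emph{trivalent object} if there are scalars $t\ne0$, $\delta$, $\phi$ with
\begin{equation}\label{eq:basic}
\begin{gathered}
\mu S=-t\mu,\qquad S\nu=-t\nu,\qquad \ev\,S=t^2\ev,\qquad S\,\co=t^2\co,\\
\ev\,\co=\delta,\qquad \mu\nu=\phi,\qquad \mu\,\co=0,\qquad \ev\,\nu=0 .
\end{gathered}
\end{equation}
\end{defn}
These imply $H\co=\phi\,\co$ and $\ev H=\phi\,\ev$. Reversing the order of tensor products gives another braided category, in which $L$ is trivalent with the same $S,U,K,H$. We call this symmetry \emph{reflection}. All the relations below are invariant under it.

\subsection{Rotation}
For $F\in\End(L\ot L)$ put
\begin{equation}\label{eq:rot}
\Rot F=(\ev\ot1\ot1)(1\ot F\ot1)(1\ot1\ot\co).
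\end{equation}
This exchanges $1$ with $U$, $K$ with $H$, and $S$ with $S^{-1}$.

\begin{lemma}\label{lem:rot}
$\Rot(H^2)=H^2$ and $\Rot(S^{\pm1}H)=(-t)^{\pm1}S^{\mp1}H$.
\end{lemma}
\begin{proof}
A planar isotopy gives $\Rot(FH)=(1\ot\mu)(\Rot F\ot1)(1\ot\nu)$. Taking $F=H$ gives the first identity. For the second, naturality of the braiding gives $(1\ot\mu)(S^{\mp1}\ot1)=S^{\mp1}(\mu\ot1)(1\ot S^{\pm1})$, and $S\nu=-t\nu$.
\end{proof}

\subsection{The skein relation}
Suppose \eqref{eq:skein} holds, with $\epsilon=0$ allowed for now. Then $H$ commutes with $S$, $K$ and $U$. Applying \eqref{eq:skein} to $\nu$ and to $\co$ gives
\begin{equation}\label{eq:triangle}
H\nu=(\phi-\epsilon-t+t^{-1})\nu,\qquad \epsilon\delta=\epsilon+\phi-t^2+t^{-2}.
\end{equation}
Consider the further relations, in which $\chi$ is a scalar:
\begin{gather}
SH+tS^{-1}H+\chi(S-S^{-1})=\epsilon(1+t)(1-U),\label{eq:second}\\
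(1-t)\chi=t\phi+1-t^2.\label{eq:chi}
\end{gather}

\begin{lemma}\label{lem:second}
Assume \eqref{eq:skein}. If $t\ne1$ then \eqref{eq:second} holds with $\chi$ defined by \eqref{eq:chi}. For any $t$, if \eqref{eq:second} holds and $S\ne S^{-1}$ then \eqref{eq:chi} holds.
\end{lemma}
\begin{proof}
Multiplying \eqref{eq:skein} by $H$ gives
\[
H^2=(S-S^{-1})H+(\phi-\epsilon-t+t^{-1})K-\epsilon H+\epsilon\phi U .
\]
Subtract the rotation of this equation and multiply by $-t$. By Lemma~\ref{lem:rot},
\[
(1-t)(SH+tS^{-1}H)+(t\phi+1-t^2)(H-K)+t\epsilon\phi(1-U)=0 .
\]
Eliminating $H-K$ by \eqref{eq:skein} gives
\[
(1-t)\bigl(SH+tS^{-1}H-\epsilon(1+t)(1-U)\bigr)+(t\phi+1-t^2)(S-S^{-1})=0,
\]
and both statements follow.
\end{proof}

\begin{defn}
A \emph{Vogel object} is a trivalent object satisfying \eqref{eq:skein}, \eqref{eq:second} and \eqref{eq:chi} with $\epsilon\ne0$. Its \emph{parameters} are the roots $a,b,c$ of
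\begin{equation}\label{eq:Q}
Q(y)=(y-1)(y^2+\chi y+t)-\epsilon y(y+t).
\end{equation}
\end{defn}
By Lemma~\ref{lem:second}, for $t\neq1$ a Vogel object is just a trivalent object satisfying \eqref{eq:skein}. From \eqref{eq:Q} we read off
\[
t=abc,\qquad \chi=1+\epsilon-a-b-c,\qquad \lambda:=\epsilon(1+t)=-Q(1).
\]
Eliminating $H$ from \eqref{eq:second}, and $\chi,\phi$ from $Q(t^2)$ by \eqref{eq:chi} and \eqref{eq:triangle}, gives
\begin{equation}\label{eq:quartic}
(S+1)Q(S)\in kU+kK,\qquad Q(t^2)=t^3\delta\,Q(1).
\end{equation}

\subsection{A criterion}
We will find the relations by counting dimensions in an eigenspace of $\Rot$, as is done in \cite[\S5]{WZJ}. The space $kU+kK$ is an ideal in the algebra generated by $S^{\pm1},U,K$. Let $M(y)$ be the minimal polynomial of $S$ modulo this ideal.

\begin{lemma}\label{lem:criterion}
Let $L$ be trivalent with $t\ne-1$ and $K\ne0$. Suppose $M$ has the root $-1$ and a root other than $\pm1$. Suppose that
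\begin{equation}\label{eq:four}
1-U,\qquad H-K,\qquad S-S^{-1},\qquad SH+tS^{-1}H,
\end{equation}
which are all negated by $\Rot$, span a space of dimension at most two. Then, after rescaling $\mu$, the relations \eqref{eq:skein}, \eqref{eq:second} and \eqref{eq:chi} hold for some $\epsilon$ and $\chi$, and $M$ divides $(y+1)Q$. Moreover $\epsilon\ne0$ if $Q(1)\ne0$.
\end{lemma}
\begin{proof}
Suppose $H-K=s(1-U)$ for a scalar $s$. Substituting in $\Rot(SH)=-tS^{-1}H$ and dividing by $1+t$ gives
\[
s(S^{-1}-t)=K-s(1-t^{-1})U .
\]
Then $K=0$ if $s=0$, and $M$ is linear if $s\neq0$. Both are excluded, so $1-U$ and $H-K$ are a basis of the span.

The coefficient of $H-K$ in $S-S^{-1}$ is nonzero, because $y-y^{-1}$ takes two values on the roots of $M$. Rescale $\mu$ to make it $1$. This gives \eqref{eq:skein}. Now $1-U$ and $S-S^{-1}$ are also a basis, so
\[
SH+tS^{-1}H=-\chi(S-S^{-1})+s'(1-U)
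\]
for some $\chi$ and $s'$. The character $S\mapsto-1$, $U,K\mapsto0$ sends $H$ to $-\epsilon$, so $s'=\epsilon(1+t)$. This is \eqref{eq:second}. The rest follows from Lemma~\ref{lem:second}, \eqref{eq:quartic} and $Q(1)=-\epsilon(1+t)$.
\end{proof}

\section{The dilute object}\label{sec:dilute}
Let $L$ be trivalent, let $\epsilon\ne0$, and put $V=L\oplus I$. Write $\one\colon I\to V$ and $\one^*\colon V\to I$ for the inclusion and the projection. We abbreviate the summands of $V\ot V$ to $LL$, $LI$, $IL$, $II$. We sometimes write morphisms using elements $x,y$ of $L$; this is shorthand for diagrams.

\subsection{Operators}
Let $m\colon V\ot V\to V$ be the product which has $\one$ as a two-sided unit and equals $\mu+\epsilon\,\one\,\ev$ on $LL$. Make $V$ self-dual by
\[
\hco=\co-t\epsilon\,\one\ot\one,\qquad \hev=\ev-(t\epsilon)^{-1}\one^*\ot\one^* ,
\]
and define $\Rot$ on $\End(V\ot V)$ by \eqref{eq:rot} with these maps. Put
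\[
\bS=\sigma_{V,V},\qquad \bU=\hco\,\hev,\qquad \bH=(m\ot m)(1\ot\co\ot1).
\]
Note that $\bH$ uses $\co$ and not $\hco$. Explicitly,
\begin{equation}\label{eq:Hentries}
\begin{gathered}
\bH(\one\ot\one)=\co,\qquad \bH(x\ot\one)=\nu x+\epsilon\,\one\ot x,\\
\bH|_{LL}=H+\epsilon(\mu\ot\one+\one\ot\mu)+\epsilon^2(\one\ot\one)\ev ,
\end{gathered}
\end{equation}
and $\bH(\one\ot x)$ is given by reflection.

Define three maps $L\ot V\ot V\to V\ot V$. In each, the second expression follows from naturality of the braiding, and here $F_2$ means $1_L\ot F$.
\begin{gather*}
e=m\ot1,\qquad e'=(1\ot m)(\sigma_{V,L}^{-1}\ot1)=\bS^{-1}e\,\bS_2,\\
e''=(1\ot m)(\sigma_{L,V}\ot1)=\bS\,e\,\bS_2^{-1}.
\end{gather*}

\subsection{Failure of associativity}
Let $Z\colon L\ot V\to V\ot L$ be $H-K+\epsilon(1-U)$ on $LL$ and zero on $LI$. Expanding the definition of $m$ gives
\begin{equation}\label{eq:assoc}
m(1\ot m)-m(m\ot1)=(1\ot\ev)(Z\ot1)\qquad\text{on }L\ot V\ot L .
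\end{equation}
The skein relation \eqref{eq:skein} says exactly that $Z=\sigma_{L,V}-\sigma_{V,L}^{-1}$.

\begin{lemma}\label{lem:key}
The skein relation is equivalent to
\begin{equation}\label{eq:key}
e\,\bH_2-\bH e=e''-e' .
\end{equation}
\end{lemma}
\begin{proof}
The left hand side is
\[
\bigl((m(1\ot m)-m(m\ot1))\ot m\bigr)(1\ot1\ot\co\ot1),
\]
which equals $(1\ot m)(Z\ot1)$ by \eqref{eq:assoc}. The right hand side is the same with $\sigma_{L,V}-\sigma_{V,L}^{-1}$ in place of $Z$. Putting $\one$ in the last input recovers $Z$ from $(1\ot m)(Z\ot1)$.
\end{proof}

\begin{lemma}\label{lem:U}
$e'\,\bU_2=-t\,e\,\bU_2$ and $\bU e=-t\,\bU e'$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{eq:eco}
e(x\ot\co)=\nu x+\epsilon\,\one\ot x,\qquad e'(x\ot\co)=-t\,\nu x+t^2\epsilon\,x\ot\one ,
\end{equation}
while $e$ and $e'$ send $x\ot\one\ot\one$ to $x\ot\one$ and $\one\ot x$. This gives the first identity. For the second, restrict to $LLL$, $LLI$, $LIL$, $LII$ in turn. The map $\hev\,e$ restricts to $\ev(\mu\ot1)$, $-t^{-1}\ev$, $\ev$, $0$. The map $\hev\,e'$ restricts to $-t^{-1}\ev(\mu\ot1)$, $t^{-2}\ev$, $-t^{-1}\ev$, $0$.
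\end{proof}

\section{The Yang--Baxter equation}\label{sec:YB}

\subsection{The $R$-matrix}
Let $L$ be a Vogel object. Put $r_0=(\bH+\chi)\bS$ and $r_\infty=\bS^{-1}(\chi-t\bH)$, and define
\begin{equation}\label{eq:r}
r(z)=z^{-1}\bS+r_0+tz\,\bS^{-1}+\frac{\lambda z}{1-z}-\frac{\lambda tz}{1-tz}\,\bU .
\end{equation}
Introduce the functions
\[
f(z)=\epsilon\,\frac{1+tz}{1-z},\qquad g(z)=z^{-1}+\chi+tz,\qquad d(z)=\frac{1+z}{1-tz}.
\]
By \eqref{eq:Q}, $g-f=(1-az)(1-bz)(1-cz)/(z(1-z))$. So \eqref{eq:intro} reads
\[
\check R(z)=\frac{r(z)}{g(z)-f(z)} .
\]
Table~\ref{tab:entries} is computed from \eqref{eq:Hentries}. In it, $X(z)$ is \eqref{eq:r} with $S,H,U$ in place of $\bS,\bH,\bU$. The entries not shown are reflections of those shown, or zero.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
 & r_0 & r_\infty & 1-\bU & r(z)\\\hline
LL\to LL & SH+\chi S & \chi S^{-1}-tS^{-1}H & 1-U & X(z)\\
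LI\to LL & \nu & \nu & 0 & \nu\\
LL\to LI & -t\epsilon\mu & -t\epsilon\mu & 0 & -t\epsilon\mu\\
LI\to LI & \epsilon & -t\epsilon & 1 & f\\
LI\to IL & \chi & \chi & 0 & g\\
II\to LL & \co & -t^{-1}\co & (t\epsilon)^{-1}\co & d\,\co\\
LL\to II & t^2\epsilon^2\ev & -t\epsilon^2\ev & t\epsilon\,\ev & t^2\epsilon^2d\,\ev\\
II\to II & \chi & \chi & 0 & g+\frac{\epsilon(1-t^2)z}{(1-z)(1-tz)}
\end{array}
\]
\caption{Matrix entries}\label{tab:entries}
\end{table}

\subsection{Main theorem}
\begin{thm}\label{thm:main}
For every Vogel object, $\check R(z)$ has the following properties.
\begin{itemize}
\item Special values: $\check R(0)=\bS$ and $\check R(\infty)=\bS^{-1}$. If $t\ne\pm1$ then $\check R(1)=-1$.
\item Bar symmetry: inverting the braiding, negating $\ev$ and $\co$, and inverting $a,b,c,z$ changes $\check R(z)$ only by a rescaling of the summand $I$ of $V$.
\item Crossing symmetry: $\Rot r(z)=r(1/(tz))$.
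\item Unitarity: $\check R(z)\check R(z^{-1})=1$.
\item The Yang--Baxter equation \eqref{eq:YBE}.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:converse}
Let $L$ be trivalent with $t\ne1$, and let $\epsilon\ne0$. Then \eqref{eq:YBE} has a formal power series solution of the form $(1+z\bH+O(z^2))\bS$ if and only if the skein relation \eqref{eq:skein} holds.
\end{thm}

The special values follow from the leading terms of \eqref{eq:r} at $0$, $\infty$ and $1$. The other statements are proved in the rest of this section.

\subsection{Proof of crossing and bar symmetry}
\begin{lemma}\label{lem:rinf}
$r_\infty=r_0-\lambda(1-\bU)=\Rot r_0$.
\end{lemma}
\begin{proof}
The first equality is \eqref{eq:second} in the first row of Table~\ref{tab:entries}, and is immediate in the other rows. The second equality is Lemma~\ref{lem:rot} in the first row. For the other rows, $\Rot$ carries the entry $i_1i_2\to o_1o_2$ to the entry $o_1i_1\to o_2i_2$. It multiplies by $-t\epsilon$ if $i_2=I$ and divides by $-t\epsilon$ if $o_1=I$. This takes the column $r_0$ to the column $r_\infty$.
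\end{proof}
The first equality lets us rewrite \eqref{eq:r} as
\begin{equation}\label{eq:rb}
r(z)=z^{-1}\bS+r_\infty+tz\,\bS^{-1}+\frac{\lambda}{1-z}-\frac{\lambda}{1-tz}\,\bU .
\end{equation}
Substituting $1/(tz)$ for $z$ in \eqref{eq:rb} gives the rotation of \eqref{eq:r}. This is crossing symmetry. By the zig-zag relations it implies
\begin{equation}\label{eq:slide}
\begin{aligned}
(\hev\ot1)\,r_2(z)&=(1\ot\hev)\,r_1(1/(tz)),\\
r_1(z)\,(1\ot\hco)&=r_2(1/(tz))\,(\hco\ot1).
\end{aligned}
\end{equation}

Inverting the braiding and negating $\ev,\co$ gives a Vogel object in which $(t,\epsilon,\chi,\phi)$ is replaced by $(t^{-1},-\epsilon,\chi/t,-\phi)$. Its parameters are $a^{-1},b^{-1},c^{-1}$. If we also invert $z$, then $f$ and $g$ are divided by $t$. Each entry of $r(z)$ is multiplied by $t^{-1}(-t)^j$, where $j$ is the number of outputs $L$ minus the number of inputs $L$; for the first row, use \eqref{eq:rb}. This is bar symmetry.

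\subsection{Jimbo's equation}
The next proposition is a diagrammatic form of the linear equation of Jimbo \cite{Ji}. For $F\in\End(V\ot V)$ put
\[
J_0(F)=Fe'-eF_2,\qquad J_1(F)=Fe-e'F_2 .
\]

\begin{prop}\label{prop:jimbo}
$r(z)(ze+e')=(e+ze')\,r_2(z)$. Equivalently, $J_0+zJ_1$ annihilates $r(z)$.
\end{prop}
\begin{proof}
The definitions of $e'$ and $e''$, together with \eqref{eq:key}, give
\begin{align*}
J_0(\bS)&=0, & J_1(\bS)&=(e''-e')\bS_2=-J_0(\bH\bS),\\
J_1(\bS^{-1})&=0, & J_0(\bS^{-1})&=\bS^{-1}(e'-e'')=J_1(\bS^{-1}\bH).
\end{align*}
Also $J_0(1)=-J_1(1)$, and $J_1(\bU)=-tJ_0(\bU)$ by Lemma~\ref{lem:U}. So $J_0+zJ_1$ sends the last two terms of \eqref{eq:r} to $-\lambda zJ_1(1-\bU)$. By Lemma~\ref{lem:rinf},
\[
(J_0+zJ_1)\,r(z)=\bigl(J_1(\bS)+J_0(r_0)\bigr)+z\bigl(tJ_0(\bS^{-1})+J_1(r_\infty)\bigr),
\]
and both brackets vanish.
\end{proof}

\subsection{Proof of unitarity}
Write $\bar f=f(z^{-1})$ and $\bar g=g(z^{-1})$, and put $n(z)=(g-f)(\bar g-\bar f)$. We must show that $G=r(z^{-1})r(z)-n(z)$ is zero. From \eqref{eq:triangle} and \eqref{eq:chi} we get
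\[
X(z^{-1})\nu=-(f+g)\nu,\qquad f\bar g+\bar fg=\epsilon(1-t)(\chi-1-t)=t\epsilon\phi .
\]
Now $r(z)(x\ot\one)=\nu x+f\,x\ot\one+g\,\one\ot x$. Applying $r(z^{-1})$, the multiples of $\nu x$ cancel and we are left with
\[
(f\bar f+g\bar g-t\epsilon\phi)\,x\ot\one+(f\bar g+\bar fg-t\epsilon\phi)\,\one\ot x=n(z)\,x\ot\one .
\]
So $G$ vanishes on $LI$, and by reflection on $IL$.

By Proposition~\ref{prop:jimbo}, $G(ze+e')=(ze+e')G_2$. By Table~\ref{tab:entries}, $G(\one\ot\one)=s\,\co+s'\,\one\ot\one$ for scalars $s,s'$. Apply the commutation relation to $x\ot\one\ot\one$. The left hand side is zero, so \eqref{eq:eco} gives
\[
t^2\epsilon s+zs'=0,\qquad z\epsilon s+s'=0 .
\]
Hence $s=s'=0$, and $G$ vanishes on $II$. Finally,
\[
(ze+e')(x\ot\one\ot y)=z\,x\ot y+\one\ot m(x\ot y),
\]
so $G$ vanishes on $LL$.

\subsection{Proof of the Yang--Baxter equation}\label{ssec:YBE}
Put
\[
\Lambda(z,w)=r_1(z)r_2(zw)r_1(w),\qquad \Lambda'(z,w)=r_2(w)r_1(zw)r_2(z),
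\]
and $\Delta=\Lambda-\Lambda'$. Reflection takes $\Lambda(z,w)$ to $\Lambda'(w,z)$. We first show that $\Delta$ is constant, and then that the constant is zero.

\subsubsection{There are no poles}
Away from $zw=0$, the function $\Delta$ has at most simple poles, along the curves on which $z$, $w$ or $zw$ equals $1$ or $t^{-1}$. They come from the last two terms of \eqref{eq:r}. We check the contribution of each term separately, which also covers the case $t=1$.

At $z=1$ the contribution is a multiple of $r_2(w)r_1(w)-r_2(w)r_1(w)=0$. At $zw=1$ it is a multiple of $r_1(z)r_1(z^{-1})-r_2(z^{-1})r_2(z)$, which is zero by unitarity. At $tz=1$ it is a multiple of
\[
\bU_1\,r_2(w/t)\,r_1(w)-r_2(w)\,r_1(w/t)\,\bU_2 .
\]
By \eqref{eq:slide} and unitarity, both terms equal $n(w)(\hco\ot1)(1\ot\hev)$. At $tzw=1$ it is a multiple of $r_1(z)\bU_2r_1(w)-r_2(w)\bU_1r_2(z)$, which is zero by \eqref{eq:slide}. The poles in $w$ are handled by reflection. So $\Delta$ is a Laurent polynomial.

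\subsubsection{There are no negative powers}
We have
\[
zr(z)=(1+z(\bH+\chi)+O(z^2))\bS ,
\]
and $\bS_1\bS_2F_1=F_2\bS_1\bS_2$ for every $F$. So the constant term in $z$ of $z^2w\Delta$ is zero, and the coefficient of $z$ is
\begin{equation}\label{eq:first}
\bigl((\bH_1+w\bH')\,r_2(w)-r_2(w)\,(w\bH_1+\bH')\bigr)\bS_1\bS_2 ,
\end{equation}
where $\bH'=\bS_1\bH_2\bS_1^{-1}=\bS_2^{-1}\bH_1\bS_2$. Let $m^\vee=(m\ot1)(1\ot\co)\colon V\to V\ot L$. Then
\begin{equation}\label{eq:He}
\bH_1=(1\ot e)(m^\vee\ot1\ot1),\qquad \bH'=(1\ot e')(m^\vee\ot1\ot1).
\end{equation}
Hence \eqref{eq:first} vanishes by Proposition~\ref{prop:jimbo}. So $\Delta$ has no negative powers of $z$, and by reflection none of $w$.

\subsubsection{There are no positive powers}
Unitarity gives
\[
\Delta(w^{-1},z^{-1})=-\frac{\Lambda(w^{-1},z^{-1})\,\Delta(z,w)\,\Lambda'(w^{-1},z^{-1})}{n(z)\,n(w)\,n(zw)} .
\]
At $z=0$ the denominator has a pole of order exactly four, since $n(z)=tz^{-2}+\cdots$. The numerator has a pole of order at most four. So $\Delta$ has no positive powers of its second variable, and by reflection none of its first. Therefore $\Delta$ is constant.

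\subsubsection{Reduction to one vector}
For $i=1,2,3$, let $e^{(i)}\colon L\ot V^{\ot3}\to V^{\ot3}$ move $L$ past the first $i-1$ factors by inverse braidings and then multiply it into the $i$th factor. Apply Proposition~\ref{prop:jimbo} and naturality to the three factors of $\Lambda$, and likewise to those of $\Lambda'$. This gives
\[
\Delta\,\bigl(zw\,e^{(1)}+z\,e^{(2)}+e^{(3)}\bigr)=\bigl(e^{(1)}+z\,e^{(2)}+zw\,e^{(3)}\bigr)(1\ot\Delta).
\]
Since $\Delta$ is constant, $\Delta e^{(i)}=e^{(4-i)}(1\ot\Delta)$ for each $i$.

Let $Y$ be one of the eight summands of $V^{\ot3}$, with $I$ in position $i$. Then $e^{(i)}$ maps $L\ot Y$ isomorphically onto the summand obtained by changing that $I$ to $L$. So if $\Delta$ vanishes on $Y$, it vanishes on the new summand. It therefore suffices to prove that $\xi=\Delta(\one\ot\one\ot\one)$ is zero.

\subsubsection{The vector vanishes}
Consider five maps $I\to V^{\ot3}$: the map $\one\ot\one\ot\one$, the three ways of placing $\co$ in two positions and $\one$ in the third, and $(\nu\ot1)\co=(1\ot\nu)\co$. By Table~\ref{tab:entries}, $r_1$ and $r_2$ act on these by scalar matrices, and reflection exchanges the two matrices. Reflection exchanges $\co\ot\one$ with $\one\ot\co$ and fixes the other three maps. Setting $w=z$, we conclude that
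\[
\xi=s\,(\co\ot\one-\one\ot\co)
\]
for a scalar $s$.

On the other hand, unitarity gives
\[
r_1(z)\,\Delta(z^{-1},w)\,r_2(z)=-n(z)\,\Delta(z,w/z).
\]
The coefficient of $z^{-2}$ in this equation is $\bS_1\Delta\,\bS_2=-t\Delta$. So $\bS_1\xi=-t\xi$. In the summand $LIL$ the left hand side has component $-s\,\co$ and the right hand side has component zero. Hence $\xi=0$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of the converse}
If \eqref{eq:skein} holds then $L$ is a Vogel object by Lemma~\ref{lem:second}, and $zr(z)/(1+\chi z)$ is a solution of the required form.

Conversely, let $R(z)$ be such a solution. The coefficient of $z$ in \eqref{eq:YBE} says that \eqref{eq:first} vanishes with $R$ in place of $r$. Cancel $\bS_1\bS_2$, use \eqref{eq:He} and put $\one$ in the first input. Since $m^\vee\one=\co$, the zig-zag relations give $(J_0+wJ_1)R(w)=0$. The coefficient of $w$ is $J_1(\bS)+J_0(\bH\bS)=0$, which is \eqref{eq:key}. By Lemma~\ref{lem:key} the skein relation holds. This proves Theorem~\ref{thm:converse}.

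\begin{rem}\label{rem:cayley}
Suppose $S$ acts by a scalar $y$ on a summand of $L\ot L$ annihilated by $U$ and $K$. Then $y\in\{-1,a,b,c\}$ by \eqref{eq:quartic}, and $\check R(z)$ acts there by
\[
\frac{y-z}{1-yz}.
\]
Indeed, $X(z)$ and $(g-f)(y-z)/(1-yz)$ have the same principal parts at $0,1,\infty$, no other poles, and the same constant term at $0$.
\end{rem}

\section{Specialisations}\label{sec:spec}
From now on $k$ is the algebraic closure of $\bC((h))$, and $q=e^h$.

\subsection{Deformation}\label{ssec:deform}
Let $\fg$ be a finite dimensional complex Lie superalgebra with an even nondegenerate invariant form, and let $\Omega\in\fg\ot\fg$ be the inverse of the form. Write $P$ for the flip. We use two theorems of Drinfeld \cite{Dr}; see also \cite[Chapters XIX, XX]{Ka}.
\begin{itemize}
\item Finite dimensional $\fg$-modules, with morphisms extended to $\bC[[h]]$, form a braided category. The braiding is $Pe^{-h\Omega}$. The associator is the exponential of a Lie series in $h\Omega_{12}$, $h\Omega_{23}$ with no linear term.
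\item If $\fg$ is a simple Lie algebra, this braided category is equivalent to the corresponding category of $U_q(\fg)$-modules. Our sign of $h$ corresponds to the braiding in \cite[Chapter 7]{Ja}.
\end{itemize}

Let $L$ be a $\fg$-module on which the Casimir acts by a scalar $\mathbf c$. Suppose it has an invariant symmetric nondegenerate form $\ev$, and a totally symmetric or totally antisymmetric invariant trilinear form, giving $\mu$, with $\mu\,\co=0$. Let $W\subset\End_\fg(L\ot L)$ be a subalgebra containing $P,U,K,\Omega$ and acting on $\ev$ and $\mu$ by scalars. Suppose $W$ is stable under the group $\mathfrak S_4$ of permutations of the four legs.

Then $W$ is stable under every $\Omega_{ij}$, so $W[[h]]$ is stable under the associators. It follows that the deformed zig-zag and bigon are scalars, and that the deformed $\nu$ is a multiple of the classical one. After rescaling $\co$, the zig-zag relations hold. Each $\Omega_{ij}$ acts on the trilinear form by $-\mathbf c/2$, so the associator fixes this form. Thus $L$ is a trivalent object of the deformed category, with
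\[
t=q^{\mathbf c/2}\ \text{ for antisymmetric }\mu,\qquad t=-q^{\mathbf c/2}\ \text{ for symmetric }\mu .
\]
The map $\Rot$ preserves $W[[h]]$ and reduces modulo $h$ to a $4$-cycle. The dimension of a kernel cannot decrease under this reduction. So the span of \eqref{eq:four} has dimension at most
\[
\rho(W)=\dim\{F\in W:\text{the $4$-cycle sends $F$ to $-F$}\}.
\]

\subsection{The Vogel plane}
\begin{prop}\label{prop:vogel}
Let $L=\fg$ with $\mu$ the bracket. Suppose that $\alpha\beta\gamma\ne0$, that the Casimir acts on $\fg$ by $2(\alpha+\beta+\gamma)$, and that
\begin{equation}\label{eq:vogel}
(\Omega+\alpha)(\Omega+\beta)(\Omega+\gamma)(1+P)\in\bC\,U .
\end{equation}
Suppose also that $1,P,\Omega$ are linearly independent modulo $U$ and $K$. Then, after rescaling $\mu$, the deformation of $L$ is a Vogel object with parameters $q^\alpha,q^\beta,q^\gamma$.
\end{prop}
\begin{proof}
Let $W$ be the span of $1,P,U,K,\Omega,\Omega^2$. We have $\Omega=\pm H$, and the Jacobi identity says $(1-P)\Omega=\pm K$. Together with \eqref{eq:vogel}, this shows that $W$ is an algebra. It is spanned by the three pairings of four legs, by the trees, and by the square $\Omega^2$. The other squares differ from $\Omega^2$ by trees, since $(1-P)\Omega^2\in\bC K$. So $W$ is stable under $\mathfrak S_4$. The pairings and the trees each contribute at most one to $\rho(W)$, and the square contributes nothing. Hence $\rho(W)\le2$.

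Modulo $U$ and $K$, the antisymmetric part of $W$ is one dimensional, and $\Omega$ is zero on it. On the symmetric part $\Omega$ is not a scalar, and it satisfies the cubic in \eqref{eq:vogel}. Since $S=Pe^{-h\Omega}$, we get $M=(y+1)M'$, where $M'$ has degree at least two and divides $(y-q^\alpha)(y-q^\beta)(y-q^\gamma)$. Also $K\ne0$, since $\Omega\neq0$.

So Lemma~\ref{lem:criterion} applies, and $M'$ divides $Q$. As $Q(0)=-t=-q^{\alpha+\beta+\gamma}$, the roots of $Q$ are $q^\alpha,q^\beta,q^\gamma$. In particular $Q(1)\ne0$.
\end{proof}

For a simple Lie algebra of rank at least two, the hypotheses hold with Vogel's parameters \cite{Vo,LM}. Namely, $\Omega$ vanishes on the nonzero complement of $\fg$ in $\Lambda^2\fg$. On the complement of $I$ in $S^2\fg$ it is diagonalisable, with at least two distinct eigenvalues, all among $-\alpha,-\beta,-\gamma$.

The proposition also allows superalgebras with $\alpha+\beta+\gamma=0$, the line of the Vogel plane on which $D(2,1;\alpha)$ lies. This is our reason for including $t=1$. We have not compared the result with the matrices in \cite{DM3}.

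\subsection{The remaining types}\label{ssec:twisted}
Normalise the form by $(\theta,\theta)=2$. On a summand of $L\ot L$ with Casimir $\mathbf c'$, the braiding acts by $\pm q^{\mathbf c-\mathbf c'/2}$, where the sign is that of the flip. In particular it acts by $q^{-2}$ on the summand of highest weight $2\theta$.

For $D_{n+1}^{(2)}$ and $A_{2n}^{(2)}$, the module $L$ is the vector representation of $B_n$ and $C_n$ respectively. Take $\mu=0$. The eigenvalue of $S$ on $I$ is $t^2=q^{4n}$ and $t^2=-q^{4n+2}$ respectively, and the other eigenvalues are among $q^{-2}$ and $-q^2$. So $S-S^{-1}-\epsilon$ is a multiple of $U$, with $\epsilon=q^{-2}-q^2$, and applying $\Rot$ shows that the multiple is $-\epsilon$. This is \eqref{eq:skein}. Here $\phi=0$ and $\chi=1+t$, so $Q=(y+t)(y-q^{-2})(y+q^2)$.

In the other cases take $W=\End_\fg(L\ot L)$. The module $L\ot L$ is multiplicity free with self-dual summands, so the Klein four group acts trivially on $W$. A $4$-cycle then acts as a conjugate of a transposition. Hence $\rho(W)$ is the number of summands of $\Lambda^2L$. For the three remaining twisted types the data are:
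\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
 & (\fg,L) & \Lambda^2L & t & \text{among the roots of }M\\\hline
A_{2n-1}^{(2)} & (C_n,\omega_2) & (\omega_1+\omega_3)\oplus(2\omega_1) & -q^{2n} & -1,\ q^{-2},\ -q^{2n-2}\\
E_6^{(2)} & (F_4,26) & 273\oplus52 & -q^{12} & -1,\ q^{-2},\ -q^{6}\\
D_4^{(3)} & (G_2,7) & 14\oplus7 & q^{6} & -1,\ q^{-2}
\end{array}
\]
So Lemma~\ref{lem:criterion} applies. In the first two rows we know two roots of $Q$, and $abc=t$ gives the third. In the last row $a=q^{-2}$ and $bc=q^8$, and
\[
\delta=q^{10}+q^8+q^2+1+q^{-2}+q^{-8}+q^{-10}.
\]
The second equation of \eqref{eq:quartic} is then a nondegenerate linear equation for $b+c$, with solution $b+c=-q^4$. In all three rows $Q(1)\ne0$.

Finally, for $A_1^{(1)}$ we have $\rho(W)=1$. So $S-S^{-1}$ and $H-K\neq0$ are multiples of $1-U$, and rescaling $\mu$ gives \eqref{eq:skein} with any value of $\epsilon$. Here $a=q^{-2}$ and $t=q^2$, so every pair $b,c\ne1$ with $bc=q^4$ occurs.

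\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccc}
 & A_n^{(1)} & B_n^{(1)} & C_n^{(1)} & D_n^{(1)} & G_2^{(1)} & F_4^{(1)} & E_6^{(1)} & E_7^{(1)} & E_8^{(1)}\\\hline
b & q^2 & q^4 & q & q^4 & q^{10/3} & q^5 & q^6 & q^8 & q^{12}\\
c & q^{n+1} & q^{2n-3} & q^{n+2} & q^{2n-4} & q^{8/3} & q^6 & q^8 & q^{12} & q^{20}
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 & A_{2n}^{(2)} & D_{n+1}^{(2)} & A_{2n-1}^{(2)} & E_6^{(2)} & D_4^{(3)}\\\hline
b & -q^2 & -q^2 & -q^{2n-2} & -q^6 & e^{2\pi i/3}q^4\\
c & i\,q^{2n+1} & q^{2n} & q^4 & q^8 & e^{-2\pi i/3}q^4
\end{array}
\]
\caption{The parameters. In every type $a=q^{-2}$.}\label{tab:par}
\end{table}

\subsection{Quantum affine algebras}
We use the coproduct
\[
E_i\mapsto E_i\ot1+K_i\ot E_i,\qquad F_i\mapsto F_i\ot K_i^{-1}+1\ot F_i .
\]
Given an action of the quantum affine algebra on $V$, let $V_u$ be the module in which $E_0,F_0$ are replaced by $uE_0,u^{-1}F_0$.

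\begin{thm}\label{thm:affine}
For every affine Cartan type, $L$ is a Vogel object with the parameters in Table~\ref{tab:par}. The action of $U_q(\fg)$ on $V=L\oplus I$ extends to an irreducible action of the quantum affine algebra, for which
\[
\check R(u/v)\colon V_u\ot V_v\to V_v\ot V_u
\]
is a homomorphism.
\end{thm}
\begin{proof}
The first statement is Proposition~\ref{prop:vogel} together with \S\ref{ssec:twisted}. We build the action from $m$, in the spirit of Majid's double-bosonisation \cite{Ma}.

Choose highest and lowest weight vectors $x_+,x_-$ of $L$ with $\ev(x_-\ot x_+)=-(q-q^{-1})^{-1}$. For a weight vector $y\in V$ put
\[
E_0y=m(x_-\ot y),\qquad F_0y=m(y\ot x_+),\qquad K_0y=q^{-(\theta,\wt y)}y .
\]
The relations involving the $K_i$ hold by weight considerations. Since $m$ is a homomorphism and $F_ix_-=E_ix_+=0$, we have $[E_0,F_i]=[F_0,E_i]=0$ for $i\ne0$.

The braiding is $\sigma=\Theta\circ q^{-(\wt,\wt)}\circ P$, where $\Theta$ is $1$ plus terms which lower the weight of the first factor and raise that of the second \cite[Chapter 7]{Ja}. Therefore
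\begin{equation}\label{eq:cartan}
\sigma^{-1}(x_-\ot y)=K_0y\ot x_-,\qquad \sigma^{-1}(y\ot x_+)=x_+\ot K_0^{-1}y .
\end{equation}
Also $\sigma(x_-\ot y)$ is $K_0^{-1}y\ot x_-$ plus terms whose second factor is orthogonal to $x_+$. Evaluating \eqref{eq:assoc} on $x_-\ot y\ot x_+$ and using the skein relation now gives
\[
[E_0,F_0]=\frac{K_0-K_0^{-1}}{q-q^{-1}} .
\]

The Serre relations follow in the usual way. For $i\neq j$, consider the adjoint action on $\End_k(V)$ of the quantum $\mathfrak{sl}_2$ at the node $i$. In this finite dimensional module $E_j$ is a lowest weight vector of weight $a_{ij}$, so $\mathrm{ad}(E_i)^{1-a_{ij}}E_j=0$. This is one Serre relation, and the other is obtained in the same way from $F_jK_j$.

The module $V$ is irreducible, because $E_0\one=x_-$ and the $I$-component of $E_0x_+$ is nonzero.

By \eqref{eq:cartan}, $E_0$ acts on $V_u\ot V_v$ as $(ue+ve')(x_-\ot\cdot\,)$. So $\check R(u/v)$ intertwines $E_0$ by Proposition~\ref{prop:jimbo}. Similarly $F_0$ acts as $(v^{-1}\tilde e+u^{-1}\tilde e')(\,\cdot\ot x_+)$, where $\tilde e,\tilde e'$ are the reflections of $e,e'$. So $\check R(u/v)$ intertwines $F_0$ by the reflection of Proposition~\ref{prop:jimbo}. It commutes with $U_q(\fg)$ by construction.
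\end{proof}

For generic $u/v$ the module $V_u\ot V_v$ is irreducible \cite{Kas}, so the intertwiner is unique up to a scalar. Thus \eqref{eq:intro} is the $R$-matrix of $V$.

\subsection{The exceptional series}
Write $\mathsf p,\mathsf q,\mathsf u$ for the variables of \cite{WZJ}. After rescaling the vertex, the two string relations of \cite[\S5]{WZJ} include \eqref{eq:basic} and \eqref{eq:skein}, with the values of $t,\epsilon,\phi$ that correspond to
\[
(a,b,c)=(\mathsf q^{-2},\ \mathsf p^2\mathsf q^2,\ \mathsf p^4).
\]
Put $z=\mathsf u^2$. Substituting in Table~\ref{tab:entries} and Remark~\ref{rem:cayley}, and rescaling the summand $I$, reproduces the blocks of the $R$-matrix listed in \cite[\S8]{WZJ}.

So Theorem~\ref{thm:main} gives their identities in every braided category where these two string relations hold with $L\neq0$, without the square-pentagon relation. For the types $G_2$, $D_4$, $F_4$, $E_6$, $E_7$, $E_8$, Theorem~\ref{thm:affine} gives a uniform proof that their formula is the $R$-matrix of the quantum affine algebra. In \cite{WZJ} that identification is left to explicit computation.

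\end{document}
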